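\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,booktabs,array}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title[Seven balls in four dimensions]{Seven balls of diameter $0.995$ cover every four-dimensional set of diameter one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17; Secondary 52A20}
\keywords{Gr\"unbaum's covering problem, Borsuk's problem, covering by balls, contact points}

\begin{document}
\begin{abstract}
We show that seven balls of diameter $\sqrt{0.99}<0.995$ suffice to cover any set of diameter one in four-dimensional Euclidean space. The previous bound, $0.9999$, is due to Arman, Bondarenko, Prymak and Radchenko and rests on a computer verification of $23\,494$ cases. The present proof needs no computer. It uses three contact points of the circumball whose squared mutual distances have a large sum. The centres are given explicitly, and the covering property follows by convexity from inequalities at thirteen auxiliary points.
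\end{abstract}
\maketitle

\section{Introduction}

Write $g_n$ for the least number of balls of diameter less than one that suffice to cover every set of diameter one in the Euclidean space $\E^n$. The problem of determining this number goes back to Gr\"unbaum~\cite{Grunbaum}. If the balls are replaced by arbitrary sets of diameter less than one, we obtain the Borsuk number $b_n$~\cite{Borsuk}. Thus $n+1\le b_n\le g_n$. The equality $b_n=n+1$ holds for $n\le3$ and fails for large $n$~\cite{KK}. For balls, $g_3=4$~\cite{Katz}, while $g_5\ge7$~\cite{ABPR5}.

In dimension four, Lassak's estimate $b_4\le9$~\cite{Lassak} was lowered to $8$ by Tolmachev and Voronov~\cite{TV}. Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} then proved $g_4\le7$, with balls of diameter less than $0.9999$. Subsequently Tolmachev~\cite{Tolmachev} proved $b_4\le6$, a bound which he reports was also announced by Chalmers. His parts are cells of power diagrams rather than balls, and to our knowledge~\cite{ABPR} remains the best result for balls. The proofs in~\cite{TV,ABPR,Tolmachev} of these four-dimensional bounds are computer-assisted. We prove the following.

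\begin{theorem}\label{thm:main}
Any set $K\subset\E^4$ of diameter one is contained in the union of seven closed balls of diameter $\sqrt{0.99}<0.995$.
\end{theorem}

The theorem widens the gap between the diameter of the set and that of the balls from $0.0001$ to $0.005$, and it gives a proof of $g_4\le7$ that can be checked by hand. It does not reduce the number of balls. We have not been able to decide whether $g_4\le6$, and we do not expect the constant $\sqrt{0.99}$ to be optimal.

\subsection{Outline of the proof}
Let $r$ be the squared radius of the \emph{circumball} of $K$, that is, of its smallest enclosing ball. The points of $K$ on the boundary of this ball are called \emph{contact points}. We have $r\le0.4$ by Jung's theorem~\cite{Jung}, and we distinguish four ranges:
\[
\begin{array}{r@{\qquad}l}
r\le0.297&\text{no contact points are used},\\
0.297\le r\le0.347&\text{two contact points},\\
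0.347\le r\le0.385&\text{three contact points},\\
0.385\le r\le0.4\phantom{00}&\text{five contact points}.
\end{array}
\]
The division according to circumradius and the use of a contact triangle are taken from~\cite{ABPR}; Lassak~\cite{Lassak} had used a single contact point. In the two outer ranges we repeat the arguments of~\cite{ABPR} with different constants. The new work lies in the middle ranges, which replace the computation in that paper.

We first find three contact points whose squared mutual distances add up to at least $\tfrac{15}2r$. This bounds the angles of the triangle as well as its size. In the second range its longest side is enough. In the third range the angle bounds allow us to use centres which depend on $r$ but, up to an isometry, not on the shape of the triangle. In both ranges we compare a hypothetical uncovered point $x$ with a convex combination $v$ of a few explicit points. Convexity gives $\norm v\le\norm x$, while a comparison of coordinates gives $\norm v>\norm x$.

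Section~\ref{sec:contacts} selects the triangle, and Section~\ref{sec:analytic} deals with the outer ranges. The comparison is set up in Section~\ref{sec:condition} and applied in Sections~\ref{sec:two} and~\ref{sec:three}. Section~\ref{sec:main} concludes the proof.

\subsection{Notation}
All decimals denote exact rational numbers. We put
\[
\sigma=0.2475,
\]
and by a \emph{cover} we mean a cover by closed balls of radius $\sqrt\sigma$. Until Section~\ref{sec:main}, the set $K\subset\E^4$ is compact, has diameter one, and has circumball of radius $\sqrt r$ centred at the origin. Let
\[
D(q)=\frac{1-r-q}2 .
\]
If $P$ is a contact point and $x\in K$, then $\norm{x-P}\le1$, that is,
\begin{equation}\label{eq:contact}
-\ip xP\le D(\norm x^2).
\end{equation}

\section{Contact points of the circumball}\label{sec:contacts}

The centre of the circumball lies in the convex hull of the contact points; see, for instance, \cite[Lemma~2]{ABPR}. By Carath\'eodory's theorem there are affinely independent contact points $p_1,\dots,p_m$, $m\le5$, and weights $\lambda_i>0$ with
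\begin{equation}\label{eq:balance}
\sum_i\lambda_i=1,\qquad\sum_i\lambda_ip_i=0 .
\end{equation}
Then $r=\sum_{i<j}\lambda_i\lambda_j\norm{p_i-p_j}^2\le(m-1)/(2m)\le\tfrac25$.

The triangle in~\cite{ABPR} has squared circumradius at least $\tfrac56r$. The next lemma implies this bound and also controls the shape. Its first step, the passage to a nearest facet, is that of \cite[Lemma~3]{ABPR}.

\begin{lemma}\label{lem:triple}
If $r>\tfrac14$, there are contact points $P_1,P_2,P_3$ such that
\[
\norm{P_1-P_2}^2+\norm{P_1-P_3}^2+\norm{P_2-P_3}^2\ge\tfrac{15}2r .
\]
\end{lemma}
\begin{proof}
Since $r>\tfrac14$, we have $m\ge3$. Suppose that $m=5$. Some $\lambda_i$ is at most $\tfrac15$. The point $-\lambda_ip_i/(1-\lambda_i)$ lies on the facet opposite $p_i$ and has norm at most $\sqrt r/4$. Hence the boundary point $o$ of the simplex nearest to the origin satisfies $\norm o^2\le r/16$. It is the orthogonal projection of the origin onto the hyperplane of a facet containing it. It is therefore equidistant from the four vertices of that facet and lies in their convex hull. If $m\le4$, put $o=0$.

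In either case we obtain $l\in\{3,4\}$ contact points $o+a_1,\dots,o+a_l$ and weights $\mu_i\ge0$ with sum one such that
\[
\sum_i\mu_ia_i=0,\qquad\norm{a_i}^2=r'\ge\tfrac{15}{16}r .
\]
The triangle inequality gives $\mu_i\le\tfrac12$. Thus in
\[
s:=\sum_ia_i=\sum_i(1-2\mu_i)a_i
\]
the last coefficients are nonnegative and have sum $l-2$. If $l=3$, this gives $\norm s^2\le r'$. If $l=4$, it gives $\norm s^2\le2\ip s{a_i}$ for some $i$, that is, $\norm{s-a_i}^2\le r'$. So three of the vectors $a_i$ have a sum of squared norm at most $r'$. Their squared mutual distances add up to at least $9r'-r'\ge\tfrac{15}2r$.
\end{proof}

\section{Analytic covers}\label{sec:analytic}

Both propositions of this section, and their proofs, are adapted from \cite[Section~3]{ABPR}. We include them because the constants are different.

\subsection{Small circumradius}

\begin{proposition}\label{prop:small}
If $r\le0.297$, then $K$ has a cover by seven balls.
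\end{proposition}
\begin{proof}
Consider three unit vectors at mutual angles $120^\circ$ in the first coordinate plane, together with $\pm e_3$ and $\pm e_4$. For $x=(z,x_3,x_4)$, one of these vectors $u$ satisfies
\[
\ip xu\ge\max\{\norm z/2,|x_3|,|x_4|\}\ge\norm x/\sqrt6 .
\]
If $\norm x^2\le r$, it follows that
$\norm{x-\sqrt{r/6}\,u}^2\le\norm x^2-\tfrac13\sqrt r\norm x+\tfrac16r\le\tfrac56r\le\sigma$.
\end{proof}

\subsection{Large circumradius}

\begin{proposition}\label{prop:large}
If $0.385\le r\le0.4$, then $K$ has a cover by seven balls.
\end{proposition}
\begin{proof}
With the notation of~\eqref{eq:balance}, let $\Phi(x)=\sum_i\lambda_i\ip x{p_i}^2$. This quadratic form has trace $r$. Choose coordinates in which $\Phi(x)=\sum_j\mu_jx_j^2$ with $\mu_1\ge\dots\ge\mu_4$. For $a_i=\ip{e_1}{p_i}$, expansion gives
\[
0\le\sum_{i,j}\lambda_i\lambda_j\bigl(1-\norm{p_i-p_j}^2\bigr)(a_i-a_j)^2
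=4\bigl(\tfrac12-r\bigr)\mu_1-4\mu_1^2 .
\]
Hence $\mu_2\le\mu_1\le\tfrac12-r$ and $\mu_3+\mu_4\ge3r-1$.

Take the centres $0.45p_i$ and $\pm\sqrt{r/2}\,e_4$. Let $x\in K$ and $q=\norm x^2$. If $x_4^2\ge q/2$, then the squared distance from $x$ to one of the last two centres is at most $q-\sqrt{rq}+r/2\le r/2<\sigma$.

Otherwise $\Phi(x)\ge(3r-1)q/2$. Let $T=\max_i\ip x{p_i}$. By~\eqref{eq:contact} and~\eqref{eq:balance},
\[
0\le\sum_i\lambda_i\bigl(\ip x{p_i}+D(q)\bigr)\bigl(T-\ip x{p_i}\bigr)=D(q)T-\Phi(x).
\]
Since $D(q)>0$, we obtain
\begin{align*}
2D(q)\Bigl(\min_i\norm{x-0.45p_i}^2-\sigma\Bigr)
&\le(1-r-q)(q+0.2025r-\sigma)-0.9(3r-1)q\\
&\le\tfrac14(2.1475-3.9025r)^2+(0.2025r-\sigma)(1-r),
\end{align*}
where we maximized over all real $q$. The last expression is convex in $r$. It is less than $-0.0002$ at $r=0.385$ and less than $-0.01$ at $r=0.4$. Thus $x$ is covered.
\end{proof}

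\section{A sufficient covering condition}\label{sec:condition}

As in~\cite{ABPR}, we use the standard paraboloid lifting, treating $q=\norm x^2$ as an extra variable in which membership of a ball becomes linear. We shall not need to enumerate the vertices of a lifted polytope.

A \emph{marked point} is a pair $(v,q)\in\E^d\times\R$ with $\norm v^2\le q$, and $q$ is its \emph{level}. The marked points form a convex set containing $O=(0,0)$. One coordinate of $v$ is singled out and called the \emph{height}.

A \emph{chain} is a polygonal path of marked points which starts at $O$, has strictly increasing level, and ends at a level of at least $r$. Coincident consecutive vertices are counted once. For $0\le q\le r$, let $\Gamma(q)$ be the point of level $q$ on the chain $\Gamma$. A set $\mathcal F$ of marked points \emph{joins} two chains $\Gamma$ and $\Gamma'$ if, for every $q\in[0,r]$, the points $\Gamma(q)$ and $\Gamma'(q)$ either coincide or both belong to $\conv\mathcal F$.

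\begin{lemma}\label{lem:chains}
Let $\Gamma_0,\dots,\Gamma_N$ be chains, and let $\mathcal F_i$ join $\Gamma_{i-1}$ and $\Gamma_i$. Let $q\in[0,r]$, and suppose that the number $\xi$ is at least the height of $\Gamma_0(q)$ and less than the height of $\Gamma_N(q)$. Then some $\conv\mathcal F_i$ contains a point $(v,q)$ of height $\xi$. This point satisfies $\norm v^2\le q$.
\end{lemma}
\begin{proof}
Take the least $i$ for which the height of $\Gamma_i(q)$ exceeds $\xi$. Then $i\ge1$, and the segment from $\Gamma_{i-1}(q)$ to $\Gamma_i(q)$ has the required point. The last assertion holds because the marked points form a convex set.
\end{proof}

Our data will depend on $r$ piecewise affinely, so we also need a test for quadratic inequalities.

\begin{lemma}\label{lem:quadratic}
Let $f$ be a polynomial of degree at most two in $t$, and let $L$ be the coefficient of $t^2$. If $f(0),f(1)\ge0$ and $L\le\bigl(\sqrt{f(0)}+\sqrt{f(1)}\bigr)^2$, then $f\ge0$ on $[0,1]$.
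\end{lemma}
\begin{proof}
We have $f(t)=(1-t)f(0)+tf(1)-Lt(1-t)$. By Cauchy--Schwarz, the first two terms add up to at least $t(1-t)\bigl(\sqrt{f(0)}+\sqrt{f(1)}\bigr)^2$.
\end{proof}

Finally, we shall twice use the following observation. Every point of a circular arc shorter than a semicircle, centred at the origin, is a combination of the two endpoints with nonnegative coefficients whose sum is at least one. Hence a positive lower bound for a linear form holds on the whole arc if it holds at the endpoints.

\section{Two contact points}\label{sec:two}

\begin{proposition}\label{prop:two}
If $0.297\le r\le0.347$, then $K$ has a cover by seven balls.
\end{proposition}
\begin{proof}
Take the two points of Lemma~\ref{lem:triple} that are farthest apart. In suitable coordinates they are $(\pm\ell,k,0,0)$, where
\[
\ell,k\ge0,\qquad\ell^2+k^2=r,\qquad\tfrac58r\le\ell^2\le\tfrac14 .
\]
We use the centres
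\[
(\pm0.215,\,0.23,\,0,\,0),\qquad(0,\,-0.3,\,0,\,0),\qquad(0,\,0.025,\,\pm0.22,\,\pm0.22),
\]
with independent signs. Suppose that $x\in K$ is uncovered. Put $q=\norm x^2$ and $w=\sqrt{x_3^2+x_4^2}\le|x_3|+|x_4|$. The three types of centres and~\eqref{eq:contact} give
\begin{align}
0.43|x_1|+0.46x_2&<q-0.148375,\tag{a}\\
-0.6x_2&<q-0.1575,\tag{b}\\
0.05x_2+0.44w&<q-0.150075,\tag{c}\\
\ell|x_1|-kx_2&\le D(q).\tag{d}
\end{align}
For a point $(v,q)\in\E^3\times\R$, let (a$'$)--(d$'$) be the inequalities obtained by replacing $(|x_1|,x_2,w)$ with $(v_1,v_2,v_3)$ and the inequality sign with $\ge$. They are affine in $(v,q)$.

Write $r=0.297+0.05t$, where $0\le t\le1$, and consider the following points.
\begin{center}\small
\begin{tabular}{cccccl}
\toprule
&$q$&$v_1$&$v_2$&$v_3$&satisfies\\\midrule
$O$&$0$&$0$&$0$&$0$&a$'$, b$'$, c$'$\\
$U_1$&$.25$&$.407$&$-.155$&$.245$&a$'$, b$'$, c$'$, d$'$\\
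$U_2$&$r$&$.32-.21t$&$-.233-.083t$&$.361+.123t$&b$'$, c$'$, d$'$\\
$U_3$&$r$&$.4186-.0336t$&$-.068+.1405t$&$.3417+.0977t$&a$'$, c$'$, d$'$\\
$U_4$&$.347$&$0$&$.433$&$.399$&a$'$, c$'$\\
\bottomrule
\end{tabular}
\end{center}
Substitution at $t=0$ and $t=1$ shows that these are marked points satisfying the listed inequalities among (a$'$)--(c$'$). By convexity the same holds for all $t$.

The pair $(\ell,k)$ lies on a circular arc, so it suffices to check (d$'$) in two cases. If $\ell^2=\tfrac58r$, the inequality reads
\[
v_1-\sqrt{3/5}\,v_2\ge D(q)\big/\sqrt{5r/8}.
\]
For each of $U_1,U_2,U_3$, the left side is affine in $t$ and the right side is convex. For $U_1$, the left side exceeds $0.527$ and the right side is less than $0.526$. For $U_2$ and $U_3$, the left side exceeds $0.4712$ at $t=0$ and $0.3288$ at $t=1$, and the right side is less than $0.4712$ and $0.3286$, respectively.

If $\ell=\tfrac12$, the inequality reads $v_1-2kv_2\ge1-r-q$. Here $k=\sqrt{r-1/4}$ is concave in $t$, so $0.2167+0.0947t\le k\le0.312$. For $U_1$, the left side exceeds $0.474$ and the right side is at most $0.453$. For $U_3$, we have $v_2\le0.0725t$, so the left side is at least $0.4186-0.079t$, while the right side is $0.406-0.1t$. For $U_2$, the difference of the two sides is at least
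\[
0.0149-0.0299t+0.0157t^2,
\]
which has negative discriminant. This proves all the claims in the table.

Take $v_2$ as the height, and let
\[
\Gamma_0=OU_1U_2,\qquad\Gamma_1=OU_1U_3,\qquad\Gamma_2=OU_4 .
\]
Consecutive chains are joined by $\mathcal F_1=\{U_1,U_2,U_3\}$ and $\mathcal F_2=\{O,U_1,U_3,U_4\}$. Inequality (b$'$) holds on $\Gamma_0$, so by (b) the height of $\Gamma_0(q)$ is less than $x_2$. On $\Gamma_2$ we have $v_1=0$ and (a$'$), so by (a) the height of $\Gamma_2(q)$ exceeds $x_2$. Lemma~\ref{lem:chains} gives a point $(v,q)$ of $\conv\mathcal F_1$ or $\conv\mathcal F_2$ with $v_2=x_2$ and $\norm v\le\norm x$.

This point satisfies (c$'$), so $w<v_3$. It also satisfies (d$'$) or (a$'$), so $|x_1|\le v_1$. Hence $\norm x<\norm v$, a contradiction.
\end{proof}

\section{Three contact points}\label{sec:three}

Throughout this section $0.347\le r\le0.385$. Numerical data are specified at the three \emph{nodes}
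\[
r=0.347,\qquad r=0.376,\qquad r=0.385
\]
and are extended affinely to the two intervals between them.

\subsection{The shape of the triangle}
Take the points of Lemma~\ref{lem:triple}. Their squared distances are at most one and have sum greater than two, so they form an acute triangle. Choose coordinates in which
\[
P_j=(P_j',h,0)\in\E^2\oplus\E\oplus\E,\qquad\norm{P_j'}^2=\tau=r-h^2,\qquad h\ge0 .
\]
Let $\omega_1\ge\omega_2\ge\omega_3$ be the angles of the triangle, and put
\begin{align*}
\varphi&=\max\{\omega_1,\,120^\circ-\omega_3\},&\vartheta&=\arccos0.992,\\
\varphi_0&=120^\circ-\arccos\kappa,&\kappa&=2-\tfrac{15}4r .
\end{align*}
The functions
\[
\cos\varphi_0=-\tfrac12\kappa+\tfrac{\sqrt3}2\sqrt{1-\kappa^2},\qquad
\sin\varphi_0=\tfrac{\sqrt3}2\kappa+\tfrac12\sqrt{1-\kappa^2}
\]
are concave in $r$, and so are
\[
k'=\tfrac1{\sqrt{12}},\qquad h'=\sqrt{r-\tfrac13},\qquad
k''=\sqrt{\tfrac56r-\tfrac14},\qquad h''=\sqrt{\tfrac16r}.
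\]
Consequently the lower bounds in Table~\ref{tab:aux} remain valid between the nodes.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cc|cc|cc}
\toprule
$r$&$\cos\varphi_0$&$\sin\varphi_0$&$k'$&$h'$&$k''$&$h''$\\\midrule
.347&.2701&.9628&.2886&.1169&.1979&.2404\\
.376&.4042&.9146&.2886&.2065&.2516&.2503\\
.385&.4415&.8972&.2886&.2273&.2661&.2533\\
\bottomrule
\end{tabular}
\medskip
\caption{Lower bounds for six concave functions of $r$.}\label{tab:aux}
\end{table}

\begin{lemma}\label{lem:shape}
We have $h'\le h\le h''$ and
\[
60^\circ\le\varphi\le\varphi_0,\qquad\varphi\le\omega_1+\vartheta,\qquad\cos(\varphi-60^\circ)>0.968 .
\]
\end{lemma}
\begin{proof}
The sum of the squared sides is at most $9\tau$, so $\tau\ge\tfrac56r$. The longest side is $2\sqrt\tau\sin\omega_1\ge\sqrt{3\tau}$, so $\tau\le\tfrac13$. These are the bounds on $h$.

Let $1\ge a\ge b\ge c$ be the sides, and put $S=\tfrac{15}2r>2$. Since $(a-b)^2\le1-b\le1-ab$, we have
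\[
2ab(1-\cos\omega_3)=c^2-(a-b)^2\ge S-2(a-b)^2-2ab\ge(S-2)ab .
\]
Thus $\cos\omega_3\le\kappa$, that is, $120^\circ-\omega_3\le\varphi_0$. Next,
\[
\sin\omega_1\le\frac1{2\sqrt\tau}\le\sqrt{\frac3{10r}}\le\sin\varphi_0 .
\]
The last inequality compares a convex function with a concave one, and Table~\ref{tab:aux} verifies it at the two extreme nodes. As both angles are acute, $\omega_1\le\varphi_0$. Hence $60^\circ\le\varphi\le\varphi_0$.

The angle $\varphi_0$ decreases with $r$, and the first row of Table~\ref{tab:aux} gives
\[
\cos(\varphi_0-60^\circ)>0.9688>0.968128=\cos2\vartheta .
\]
This proves the last assertion and shows that $\varphi_0-60^\circ<2\vartheta$. Finally, $120^\circ-\omega_3=\omega_1+\omega_2-60^\circ$, and
\[
\omega_2-60^\circ\le\tfrac12(60^\circ-\omega_3)\le\tfrac12(\varphi_0-60^\circ)<\vartheta .
\]
Therefore $\varphi\le\omega_1+\vartheta$.
\end{proof}

\subsection{The centres}
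The directions of the vectors $-P_j'$ divide the circle into arcs $2\omega_1,2\omega_2,2\omega_3$. Each arc differs from $120^\circ$ by at most $2(\varphi-60^\circ)$. Compare these directions, in cyclic order, with three unit vectors $u_1,u_2,u_3\in\E^2$ at mutual angles $120^\circ$. The three signed deviations differ pairwise by at most $2(\varphi-60^\circ)$. After rotating the $u_j$ we may thus assume that
\begin{equation}\label{eq:frame}
\angle(u_j,-P_j')\le\varphi-60^\circ,\qquad j=1,2,3 .
\end{equation}
The seven centres are
\begin{equation}\label{eq:centres}
(-\alpha u_j,\gamma,0)\quad(j=1,2,3),\qquad(0,0,b_+,\pm c_+),\qquad(0,0,b_-,\pm c_-),
\end{equation}
with the parameters of Table~\ref{tab:centres}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cc|cc|cc}
\toprule
$r$&$\alpha$&$\gamma$&$b_+$&$c_+$&$b_-$&$c_-$\\\midrule
.347&.296&.108&.197&.245&$-.218$&.198\\
.376&.325&.151&.236&.266&$-.200$&.275\\
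.385&.332&.165&.248&.275&$-.185$&.288\\
\bottomrule
\end{tabular}
\medskip
\caption{The centres.}\label{tab:centres}
\end{table}

Put $C_0=(\alpha,0,\gamma,0)$ and $C_\pm=(0,0,b_\pm,c_\pm)$. For each of the indices $\iota\in\{0,+,-\}$ define the affine function
\[
G_\iota(v,q)=2\ip v{C_\iota}-\norm{C_\iota}^2+\sigma-q ,
\]
so that $G_\iota(x,\norm x^2)=\sigma-\norm{x-C_\iota}^2$. We also put
\[
k=\sqrt{\tau-\tfrac14}>0,\qquad\nu=(\cos\varphi,\sin\varphi).
\]
Since the longest side is at most one, $k\le\sqrt\tau\cos\omega_1$.

\subsection{Nine marked points}
Write $v=(v',v_3,v_4)$ with $v'\in\E^2$. Table~\ref{tab:points} defines points $V_1,\dots,V_9$. For $V_5$, it lists both coordinates of $v'$. For the other points it lists $\zeta=\norm{v'}$, with the convention
\[
v'=\zeta(\cos60^\circ,\sin60^\circ)\ \text{ for }V_1,\dots,V_4,\qquad
v'=\zeta(\cos\vartheta,\sin\vartheta)\ \text{ for }V_6,\dots,V_9 .
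\]

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|l|l|l}
\toprule
&$r=.347$&$r=.376$&$r=.385$\\\midrule
$V_1$&$.2;\ .42,\ -.1,\ 0$&$.18;\ .4,\ -.14,\ 0$&$.18;\ .4,\ -.14,\ 0$\\
$V_2$&$.23;\ .41,\ 0,\ .22$&$.23;\ .41,\ 0,\ .22$&$.23;\ .41,\ 0,\ .22$\\
$V_3$&$r;\ .46,\ .3,\ .17$&$r;\ .46,\ .36,\ .17$&$r;\ .46,\ .38,\ .17$\\
$V_4$&$r;\ .304,\ .504,\ 0$&$r;\ .288,\ .541,\ 0$&$r;\ .278,\ .554,\ 0$\\\midrule
$V_5$&$r;\ (.35,.181),\,-.036,\,.436$&$r;\ (.389,.088),\,.02,\,.465$&$r;\ (.397,.05),\,.036,\,.472$\\\midrule
$V_6$&$.32;\ .429,\ -.368,\ 0$&$.263;\ .386,\ -.337,\ 0$&$.25;\ .377,\ -.328,\ 0$\\
$V_7$&$r;\ .48,\ -.25,\ .23$&$r;\ .45,\ -.06,\ .41$&$r;\ .45,\ -.06,\ .41$\\
$V_8$&$r;\ .4,\ -.43,\ 0$&$r;\ 0,\ -.612,\ 0$&$.348;\ 0,\ -.589,\ 0$\\
$V_9$&$r;\ .4,\ -.43,\ 0$&$r;\ 0,\ -.612,\ 0$&$r;\ 0,\ -.589,\ .1$\\
\bottomrule
\end{tabular}
\medskip
\caption{The points $V_i$, listed as $q;\ \zeta,\ v_3,\ v_4$, with $v'$ in place of $\zeta$ for $V_5$.}\label{tab:points}
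\end{table}

\begin{lemma}\label{lem:points}
All the $V_i$ are marked points, and the following inequalities hold.
\begin{enumerate}
\item[(i)] $G_0\ge0$ at $O,V_1,\dots,V_7$.
\item[(ii)] $G_+\ge0$ at $O,V_2,\dots,V_5$.
\item[(iii)] $G_-\ge0$ at $O,V_1,V_2,V_5,\dots,V_9$.
\item[(iv)] $k\zeta-hv_3\ge D(q)$ at $V_6,\dots,V_9$.
\item[(v)] $\sqrt\tau\ip{v'}\nu-hv_3\ge D(q)$ at $V_1,V_2,V_3,V_5,V_6,V_7$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality $\norm v^2\le q$ holds at the nodes by substitution, and between them by convexity. At $O$ we have $G_\iota=\sigma-\norm{C_\iota}^2>0$.

Parametrize each of the two intervals affinely by $t\in[0,1]$, and let $\Delta$ denote the increment over the interval. Then $G_\iota(V_i)$ is a polynomial of degree at most two, in which $t^2$ has coefficient
\[
L=2\ip{\Delta v}{\Delta C_\iota}-\norm{\Delta C_\iota}^2 .
\]
We first reduce (iv) and (v) to polynomials of the same kind.

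For (iv), note that $k^2+h^2=r-\tfrac14$. By Lemma~\ref{lem:shape}, the pair $(k,h)$ lies on the circular arc from $(k',h')$ to $(k'',h'')$, so it suffices to treat these endpoints. At the points in question, $\zeta\ge0$ and $v_3\le0$. We may therefore replace $k',h'$ and $k'',h''$ with their lower bounds from Table~\ref{tab:aux}. Let $J'$ and $J''$ be the two resulting lower bounds for $k\zeta-hv_3-D(q)$. The point $V_9$ has the same $\zeta$ and $v_3$ as $V_8$, and its level is not smaller. Hence (iv) reduces to $J',J''\ge0$ at $V_6,V_7,V_8$.

At $V_6$ and $V_7$, the angle between $v'$ and $\nu$ is $\varphi-\vartheta\le\omega_1$. Thus $\sqrt\tau\ip{v'}\nu\ge k\zeta$, and (v) follows from (iv).

For the other four points in (v), put $\tilde v=\max\{v_3,-0.04\}$. The derivative of $(D(q)+h\tilde v)/\sqrt{r-h^2}$ with respect to $h$ has the sign of $r\tilde v+hD(q)$. This is positive for $h\ge h'$, because
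\[
hD(q)\ge\bigl(\tfrac12-r\bigr)\sqrt{r-\tfrac13}>0.0178>0.04r .
\]
Here we used that the middle expression increases for $r\le\tfrac7{18}$. Taking $h=h''$, we see that (v) follows from
\begin{equation}\label{eq:M}
\ip{v'}\nu\ge M:=\frac{D(q)}{\sqrt{5r/6}}+\frac{\tilde v}{\sqrt5}.
\end{equation}
On each interval, $D(q)$ is positive, affine and decreasing at these four points, so $M$ is convex. Upper bounds for $M$ at the nodes thus remain valid in between. Such bounds are
\[
\begin{array}{c|ccc}
r&.347&.376&.385\\\hline
V_1&.4034&.3788&.3662\\
V_2&.3934&.3520&.3399\\
V_3&.4187&.3826&.3730\\
V_5&.2685&.2305&.2192
\end{array}
\]
For $V_1,V_2,V_3$, Lemma~\ref{lem:shape} gives $\ip{v'}\nu\ge0.968\,\zeta$, which exceeds the listed bounds. For $V_5$, the polar angle of $v'=(v_1,v_2)$ lies between $0$ and $60^\circ$, so
\[
\ip{v'}\nu\ge v_1\cos\varphi_0+v_2\sin\varphi_0 .
\]
Insert the bounds from Table~\ref{tab:aux}, subtract the bound for $M$, and call the result $H$. Then~\eqref{eq:M} at $V_5$ follows from $H\ge0$.

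Table~\ref{tab:values} lists the values of all these polynomials at the nodes and their coefficients $L$ on the two intervals. All the values are positive. With six exceptions, all on the first interval and marked by asterisks, $L$ is at most the sum of the two adjacent values. For the six exceptions, read from top to bottom, the quantity $\bigl(\sqrt{f(0)}+\sqrt{f(1)}\bigr)^2$ is at least
\[
4857,\qquad1264,\qquad5885,\qquad36484,\qquad26079,\qquad10466
\]
in the units of the table, and each of these numbers exceeds the corresponding $L$. Lemma~\ref{lem:quadratic} completes the proof.
\end{proof}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{ll|rrr|rr}
\toprule
&&$r=.347$&$r=.376$&$r=.385$&first $L$&second $L$\\\midrule
$G_0$&$V_1$&50940&26794&16651&--&--\\
&$V_2$&39580&22324&16171&--&--\\
&$V_3$&2180&1294&3171&2470&315\\
&$V_4$&68&56&167&28&49\\
&$V_5$&644&1964&539&$^*4388$&315\\
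&$V_6$&668&3192&136&--&--\\
&$V_7$&29106&15114&1660&11924&--\\\midrule
$G_+$&$V_2$&26466&8088&1371&--&--\\
&$V_3$&3166&5408&7351&2718&255\\
&$V_4$&242&400&155&$^*924$&87\\
&$V_5$&1122&1868&2827&$^*3624$&285\\\midrule
$G_-$&$V_1$&4372&7875&2131&--&--\\
&$V_2$&17892&22875&27051&--&--\\
&$V_5$&2124&3625&3883&229&268\\
&$V_6$&1220&3675&1691&--&--\\
&$V_7$&13852&5375&3691&$^*28307$&--\\
&$V_8$&1252&675&261&--&296\\
&$V_9$&1252&675&20861&--&2896\\\midrule
$J'$&$V_6$&328&490&856&--&--\\
&$V_7$&14753&18260&28508&--&--\\
&$V_8$&12707&2378&379&$^*16308$&--\\\midrule
$J''$&$V_6$&6866&968&902&--&--\\
&$V_7$&2092&4238&19943&--&--\\
&$V_8$&29532&29183&15693&--&--\\\midrule
$H$&$V_5$&301&7218&935&$^*9713$&960\\
\bottomrule
\end{tabular}
\medskip
\caption{Values (rounded down) and coefficients of $t^2$ (rounded up), in units of $10^{-6}$. A dash means $L\le0$.}\label{tab:values}
\end{table}

\subsection{The cover}

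\begin{proposition}\label{prop:three}
If $0.347\le r\le0.385$, then the balls with centres~\eqref{eq:centres} cover $K$.
\end{proposition}
\begin{proof}
Suppose that $x=(z,x_3,x_4)\in K$ is uncovered, and put $q=\norm x^2$. The six rays spanned by $\pm u_j$ divide $\E^2$ into sectors of angle $60^\circ$, and each sector is bounded by some $-u_i$ and some $u_j$. Take a sector containing $z$, and choose orthonormal coordinates in $\E^2$ such that
\[
-u_i=(1,0),\qquad u_j=(\cos60^\circ,\sin60^\circ).
\]
Then $z$ has polar angle $\theta\in[0,60^\circ]$. Reflecting the last coordinate if necessary, we may assume that $x_4\ge0$. Now $C_0,C_+,C_-$ are among the centres, so
\begin{equation}\label{eq:missed}
G_0(x,q)<0,\qquad G_+(x,q)<0,\qquad G_-(x,q)<0 .
\end{equation}
By~\eqref{eq:frame}, the angle between $z$ and $-P_j'$ is at most $\varphi-\theta$. Also, $z$ makes an angle of at most $\omega_1$ with one of $-P_1',-P_2',-P_3'$. Thus~\eqref{eq:contact} gives
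\begin{align}
\sqrt\tau\ip z\nu-hx_3&\le D(q),\label{eq:side}\\
k\norm z-hx_3&\le D(q).\label{eq:corner}
\end{align}

Take $v_3$ as the height. Consider the following chains and sets, in which $\mathcal F_i$ joins $\Gamma_{i-1}$ and $\Gamma_i$. The last column lists parts of Lemma~\ref{lem:points} that hold at every point of $\mathcal F_i$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\Gamma_0=OV_1V_6V_8V_9&&\\
\Gamma_1=OV_1V_6V_7&\mathcal F_1=\{V_6,V_7,V_8,V_9\}&\text{(iii), (iv)}\\
\Gamma_2=OV_1V_2V_5&\mathcal F_2=\{V_1,V_2,V_5,V_6,V_7\}&\text{(i), (iii), (v)}\\
\Gamma_3=OV_2V_5&\mathcal F_3=\{O,V_1,V_2\}&\text{(i), (iii)}\\
\Gamma_4=OV_2V_3&\mathcal F_4=\{V_2,V_3,V_5\}&\text{(i), (ii), (v)}\\
\Gamma_5=OV_4&\mathcal F_5=\{O,V_2,V_3,V_4\}&\text{(i), (ii)}
\end{array}
\]
These inequalities extend to $\conv\mathcal F_i$, since they are affine. For (iv) this uses that the vectors $v'$ of $\mathcal F_1$ lie on one ray.

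On the part $OV_1V_6V_8$ of $\Gamma_0$ we have $v_4=0$ and $G_-\ge0$. If $\Gamma_0(q)$ lies on this part, then~\eqref{eq:missed} and $b_-<0$ show that its height is less than $x_3$. The segment $V_8V_9$ is a single point unless $r>0.376$, and in that case $\zeta=0$ on it. If $\Gamma_0(q)$ lies on this segment, then (iv), \eqref{eq:corner} and $h>0$ show that its height is at most $x_3$. On $\Gamma_5$ we have $v_4=0$ and $G_+\ge0$, so the height of $\Gamma_5(q)$ exceeds $x_3$.

Lemma~\ref{lem:chains} now gives a point $(v,q)\in\conv\mathcal F_i$, for some $i$, with $v_3=x_3$ and $\norm v\le\norm x$. It satisfies (ii) or (iii), so~\eqref{eq:missed} gives $0\le x_4<v_4$. We claim that $\norm z\le\norm{v'}$.

If $i=1$, the claim follows from (iv) and~\eqref{eq:corner}. In the other cases, (i) and~\eqref{eq:missed} give $z_1<v_1$ for the first coordinates. If $i=3$ or $i=5$, then $v'$ lies on the ray of polar angle $60^\circ$, and
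\[
\norm z\le2z_1<2v_1=\norm{v'} .
\]
If $i=2$ or $i=4$, then (v) and~\eqref{eq:side} also give $\ip z\nu\le\ip{v'}\nu$. Since $0\le\theta\le\varphi$, the vector $z$ is a nonnegative combination of $(1,0)$ and $\nu$. Hence $\norm z^2\le\ip z{v'}\le\norm z\,\norm{v'}$, and the claim follows.

We conclude that $\norm x<\norm v$, a contradiction.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The closure of $K$ is compact and has the same diameter, so it is enough to cover it. Place the centre of its circumball at the origin. The squared circumradius is at most $0.4$, and therefore one of Propositions~\ref{prop:small}, \ref{prop:two}, \ref{prop:three} and~\ref{prop:large} applies. Each gives seven closed balls of diameter $2\sqrt\sigma=\sqrt{0.99}$ whose union contains $K$.
\end{proof}

\subsection{Construction of the tables}
The marked points are roundings of points at which several of the covering spheres and the constraints~\eqref{eq:contact} meet. The centres were adjusted by trial until the inequalities at these points held simultaneously. The proof does not depend on how the data were found. It uses only the printed entries, each of which can be checked with a few multiplications or a square root.

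\begin{thebibliography}{99}
\bibitem{ABPR} A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko, \emph{Borsuk number in four dimensions is at most seven}, arXiv:2610.39078 (2026).
\bibitem{ABPR5} A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko, \emph{A diameter-one set in $\R^5$ that cannot be covered by six diameter-one balls}, arXiv:2611.08198 (2026).
\bibitem{Borsuk} K.~Borsuk, \emph{Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are}, Fund. Math. \textbf{20} (1933), 177--190.
\bibitem{Grunbaum} B.~Gr\"unbaum, \emph{Borsuk's problem and related questions}, Proc. Sympos. Pure Math. \textbf{7}, Amer. Math. Soc., 1963, 271--284.
\bibitem{Jung} H.~Jung, \emph{\"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math. \textbf{123} (1901), 241--257.
\bibitem{KK} J.~Kahn and G.~Kalai, \emph{A counterexample to Borsuk's conjecture}, Bull. Amer. Math. Soc. \textbf{29} (1993), 60--62.
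\bibitem{Katz} P.~Katzarowa-Karanowa, \emph{\"Uber ein euklidisch-geometrisches Problem von B.~Gr\"unbaum}, Arch. Math. \textbf{18} (1967), 663--672.
\bibitem{Lassak} M.~Lassak, \emph{An estimate concerning Borsuk partition problem}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. \textbf{30} (1982), 449--451.
\bibitem{Tolmachev} A.~Tolmachev, \emph{Novel upper bounds for Borsuk numbers from contact points and spherical partitions}, arXiv:2611.16775 (2026).
\bibitem{TV} A.~Tolmachev and V.~Voronov, \emph{Reducing the upper bound for the Borsuk number in $\R^4$ to 8}, arXiv:2605.19068 (2026).
\end{thebibliography}
\end{document}
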